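\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\overline{\mathbf{p}}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\SM}{\mathscr{S}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{\textbf{An Exact Equivalence between\\ Price Heterogeneity and Random Utility}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Quah and Tserenjigmid showed that, in a finite population, heterogeneous preferences are observationally equivalent to a common utility function with stable heterogeneous prices. For continuous demand distributions they obtained an approximation. We prove that, on finitely many budgets, the equivalence is exact for all distributions, and that the common utility function can be chosen, up to scale, before demand is observed. One price multiplier per consumer suffices. If utility must be smooth and demand has a density, heterogeneity in the prices of all goods but one is necessary and sufficient. We also find the sharp worst-case bound on the price dispersion needed in a finite population, and show that the equivalence fails on any open set of budgets.
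\end{abstract}

\section{Introduction}

\noindent Can an observer distinguish a population with many tastes from a population with one taste, whose members pay, or believe that they pay, different prices? \cite{QT} (henceforth QT) show that for a finite population the answer is no. Suppose each consumer's prices are the observed price indices times a personal multiplier that does not change between observations. Theorem 1 of QT says that a finite panel can be explained by a common utility function and such \emph{stable} price heterogeneity exactly when it can be explained by heterogeneous preferences. Equivalently, the preferences can be drawn from one family of equivalence scales, as is assumed in work on demand aggregation and estimation (\cite{Grandmont}, \cite{LP}).

Their proof gives each consumer a price level far from everybody else's and applies Afriat's Theorem to the pooled data. This has three consequences. First, the argument does not reach a continuum of consumers, whose multipliers cannot be kept apart. For the random utility model with continuous demand distributions (\cite{MR90}, \cite{KS}), Theorem 3 of QT shows only that some nearby discrete data set is explained by heterogeneous prices. Second, the common utility function is fitted to the data. Third, the dispersion of prices grows exponentially with the number of consumers. We remove the first two limitations and determine how much of the third is unavoidable.

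\head{Exact equivalence.} In Section \ref{s:exact} we fix a countable set of budgets, for instance all those with rational prices and incomes. We construct \textbf{one utility function whose scale transformations generate every finite data set on these budgets that obeys the strong axiom of revealed preference}. The equivalence of QT then follows for arbitrary populations. In particular, \textbf{on finitely many budgets the random utility model and the random price model are exactly equivalent}, with no assumption on the demand distributions and with a strictly concave common utility function.

\head{Smooth demand.} With $K\geq3$ goods, one multiplier can sweep out a density only if demand is very irregular. In Section \ref{s:smooth} we show that, for demand distributions with densities, \textbf{the exact equivalence holds with a smooth utility function if the prices of $K-1$ goods are heterogeneous, and never with fewer}.

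\head{Price dispersion.} In Section \ref{s:disp} we consider $N$ consumers on $T$ common budgets, where no normalized price varies by more than a factor $\rho$. For generic data, \textbf{the ratio of the largest to the smallest multiplier needed is, in the worst case, exactly $\rho^{\min(N,T!)-1}$}. We also give the sharp bound for all data. Neither bound grows indefinitely with $N$.

\head{Limits.} One might hope that the theorem of QT survives word for word with any population, any incomes and any set of budgets. Section \ref{s:limits} shows that it does not. If only some prices are scaled, then concavity must be given up and incomes cannot vary continuously. If both the population and the set of budgets are infinite, the equivalence can fail altogether. Proofs are in the Appendix.

\section{Model and definitions}\label{s:model}

There are $K\geq2$ goods; the letters $K$ and $T$ denote both numbers and index sets. A \textbf{budget} is a vector $\bq\in\RR^K_{++}$ of prices divided by income, and $B(\bq)=\{\bx\in\RR^K_+:\bq\cdot\bx=1\}$ is its budget plane. An \textbf{observation} is a pair $(\bq,\bx)$ with $\bx\in B(\bq)$. A \textbf{record} is a finite list $(\bq^t,\bx^t)_{t\in T}$ of observations.

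Utility functions on $\RR^K_+$ are always continuous and strictly increasing, and $\UU$ denotes the class of strictly quasiconcave ones. A utility function \textbf{rationalizes} $(\bq,\bx)$ if $\bx$ maximizes it on $\{\by\in\RR^K_+:\bq\cdot\by\leq1\}$. It \textbf{generates} $(\bq,\bx)$ if $\bx$ is the only maximizer. It rationalizes or generates a record if it does so for every observation.

\head{Revealed preference.} Draw an arrow from $t$ to $s$ when $\bq^t\cdot\bx^s\leq1$. We call the strongly connected components of this graph \textbf{tie classes}. They can be numbered $T_1,\dots,T_n$ so that
\begin{equation}\label{order}
\bq^t\cdot\bx^s>1\quad\text{whenever } t\in T_c,\ s\in T_{c'}\text{ and } c<c'.
\end{equation}
The generalized axiom of revealed preference (GARP) says that $\bq^t\cdot\bx^s\geq1$ within each class. The strong axiom (SARP) says that $\bx^s=\bx^t$ within each class. A record that is rationalized obeys GARP, and one that is generated obeys SARP. By Afriat's Theorem (\cite{Afriat}, \cite{Varian}), every record obeying GARP is rationalized by a concave utility function. A record is \textbf{tie-free} if all classes are singletons. Tie-free records obey both axioms and form an open set.

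\head{Stable prices and scales.} A consumer with multipliers $\bl\in\RR^K_{++}$ faces the prices $\bl\circ\bp^t$, where $\bp^t$ is the observed index; products and quotients of vectors are taken by coordinate. If she spends $\be^t$, with total $m^t>0$, the analyst records $\bq^t=\bp^t/m^t$ and $\bx^t=\be^t/\bp^t$, while she obtains $\bx^t/\bl$. Her spending is therefore optimal for $V$ exactly when $\bx\mapsto V(\bx/\bl)$ rationalizes her record.

For nonempty $R\subseteq K$, let $D_\beta\bx=(\beta\bx_R,\bx_{-R})$ and $U^\beta_R(\bx)=U(D_\beta\bx)$. The functions $U_R^\beta$, $\beta>0$, form the \textbf{$R$-scale family} of $U$. Heterogeneity is \textbf{scalar} if each consumer has one multiplier $\lambda$ on the goods in $R$ and multiplier 1 on the others. She then behaves like $V_R^{1/\lambda}$.

\head{Panels.} A \textbf{panel} $\mathcal E$ consists of indices $(\bp^t)_{t\in T}$, a probability space $I$ of consumers, and a measurable map $i\mapsto(\be^{i,t})_{t\in T}$. An \textbf{aggregator} $W$ assigns a positive number to each bounded measurable $\lambda:I\to\RR_{++}$, with $W(c\lambda)=cW(\lambda)$ for $c>0$. The mean is an example. Prices are consistent in expectation if $W(\lambda)=1$.

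\head{Cross-sections.} A \textbf{cross-sectional data set} is $\mathcal D=\{(\mu^t,\bq^t)\}_{t\in T}$, where $\mu^t$ is a Borel probability measure on $B(\bq^t)$. It is \textbf{RUM-rationalizable} if the $\mu^t$ are the marginals of a panel on these budgets in which each record is generated by some utility function. It is \textbf{RPM-rationalizable} with $V\in\UU$ if there is a distribution of $\bl$, with mean $(1,\dots,1)$, under which the demand of $V(\cdot/\bl)$ at $\bq^t$ has distribution $\mu^t$ for every $t$. The second property plainly implies the first.\footnote{For non-discrete data, QT require strictly concave utility functions in both definitions, and scalar heterogeneity with $R=K$ in the second. By Corollary \ref{c:rum}, these requirements do not change either class of data sets.}

\section{Exact Equivalence}\label{s:exact}

\subsection{A universal scale family}

Fix a nonempty $R\subseteq K$ and a countable set $Q$ of budgets. A record is \textbf{admissible} if $\bx^t_R\neq0$ for all $t$ and, for each tie class, there is $\gamma>0$ such that $D_\gamma\bq^t\in Q$ for all $t$ in the class. There are two leading cases. One is that all budgets lie in $Q$. The other is that $R=K$, the record is tie-free, the price vectors lie in $Q$, and incomes are arbitrary.

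\begin{theorem}\label{t:univ}
{\em (a)} There is $U\in\UU$ such that every admissible record obeying SARP is generated by $U^\beta_R$ for some $\beta\geq1$. If $R=K$, then $U$ can be chosen strictly concave.

\smallskip\noindent
{\em (b)} There is a concave utility function $U$ such that every record obeying GARP, with $\bq^t\in Q$ and $\bx^t_R\neq0$ for all $t$, is rationalized by $U_R^\beta$ for some $\beta\geq1$.
\end{theorem}

The function $U$ depends only on $Q$ and $R$. It serves records of every length at once. Part (b) is the easy part, since flat indifference surfaces let a single $\beta$ rationalize many different records. In part (a), the number $\beta$ alone determines the consumer's choice at every budget.

\head{Proof sketch of Theorem \ref{t:univ}.} Consumers cannot all be kept apart, so we let similar consumers be close. Take a small cell of records that rank their tie classes in the same way. We encode all these records in the digits of a number $b$ in a short interval, and give the record with code $b$ the scale $\exp(b)$. In the pooled data, we rank observations first by tie class and then by scale. This ranking respects revealed preference, so the pooled data are generated by one utility function. Countably many cells cover all admissible records, and their utility functions can be stacked at scales tending to infinity. The code must remain readable when a separate unknown number, such as log income, is added to $b$ in each class. Lemma \ref{l:code} provides such a code. \hfill\qed

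\subsection{Arbitrary populations}

\begin{theorem}\label{t:equiv}
Let $\mathcal E$ be a panel with $\be_R^{i,t}\neq0$ for all $(i,t)$, and let $M\subset\RR_{++}$ be countable. Suppose each consumer satisfies one of two conditions: {\em (A)} her incomes lie in $M$; {\em (B)} $R=K$ and her bundles $\bx^{i,1},\dots,\bx^{i,T}$ are distinct. Then the following are equivalent.
\begin{itemize}
\item[{\em (i)}] Each consumer's record is generated by some utility function.
\item[{\em (ii)}] There are $U\in\UU$ and a measurable $\beta:I\to[1,\infty)$ such that $U_R^{\beta_i}$ generates the record of each consumer $i$.
\item[{\em (iii)}] For every aggregator $W$, there are $V\in\UU$ and a bounded measurable $\lambda:I\to\RR_{++}$ with $W(\lambda)=1$ such that each $\be^{i,t}$ is the unique optimal allocation for $V$ at prices $(\lambda_i\bp^t_R,\bp^t_{-R})$ and income $m^{i,t}$.
\end{itemize}
The function $U$ can be chosen to depend only on $R$, $M$ and the price indices, and to be strictly concave if $R=K$. The function $V$ can be chosen from its $R$-scale family. If all consumers satisfy {\em (A)}, the equivalence also holds with ``rationalized'' in place of ``generated,'' uniqueness dropped, and concave utility functions in place of $\UU$.
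\end{theorem}

\begin{corollary}\label{c:rum}
Fix $R$ and budgets $\bq^1,\dots,\bq^T$. There is $U\in\UU$, strictly concave if $R=K$, with the following property. A data set $\mathcal D$ on these budgets with $\mu^t(\{\bx_R=0\})=0$ for all $t$ is RUM-rationalizable if and only if it is RPM-rationalizable with scalar heterogeneity in $R$ and a member of the $R$-scale family of $U$.
\end{corollary}

When $R=K$, the condition on $\mu^t$ is automatic. Atoms, corner solutions and mass on the intersections of budget planes are all allowed.

\head{Relationship to QT.} If $I$ is finite, condition (A) holds for a finite $M$, and the last sentence of Theorem \ref{t:equiv} contains Theorem 1 of QT. Corollary \ref{c:rum} strengthens their Theorem 3 in four ways: it is exact, it needs no density, it allows any $R$, and the scale family does not depend on demand. Our stacking step uses their idea of separating consumers by distant scales.

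\head{Relationship to other work.} With two goods, \cite{HN} show that cross-sections can be explained by a scalar type, namely the quantile of demand. That type need not act as a scale or a price. The extension step in our proof adapts the formula of \cite{Afriat}, the strictly concave perturbation of \cite{MR91} and the nonlinear version of \cite{FM} to compact data sets. General infinite data sets obeying GARP need not have a continuous or concave rationalization (\cite{Reny}). Reading digits from a periodic function is the device behind the space-filling curve of \cite{Schoenberg}. Placing a countable list of functions far apart inside one function goes back to \cite{Birkhoff}.

\section{Smooth Demand}\label{s:smooth}

Let $\SM\subset\UU$ be the class of $C^\infty$ functions on $\RR^K_+$ whose partial derivatives are positive and whose Hessian is negative definite everywhere. Their demand is $C^\infty$ wherever it is interior. We say that $\mathcal D$ \textbf{has densities} if each $\mu^t$ is absolutely continuous on $B(\bq^t)$. This is the assumption in Theorem 3 of QT. We now let multipliers differ across goods, as the general definition of stable prices in QT permits.

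\begin{theorem}\label{t:smooth}
Fix budgets $\bq^1,\dots,\bq^T$.
\begin{itemize}
\item[{\em (a)}] There is $U\in\SM$ such that every RUM-rationalizable $\mathcal D$ with densities on these budgets is RPM-rationalizable with $\lambda_K\equiv1$ and $V=U(\cdot/\bar{\bl})$, for some $\bar{\bl}\in\RR^K_{++}$.
\item[{\em (b)}] No $\mathcal D$ with densities is RPM-rationalizable with $V\in\SM$ and heterogeneous prices for fewer than $K-1$ goods.
\end{itemize}
\end{theorem}

Thus random good-specific scales, of the kind estimated by \cite{LP}, place no restriction on finitely many cross-sections with densities beyond random utility, even when utility is smooth.

\head{Proof sketch of Theorem \ref{t:smooth}.} Any tie-free interior record is generated by a smooth utility function, as in \cite{CR}. We choose this function so that demand at each budget is a local diffeomorphism of the $K-1$ multipliers. Near density points of the data, a set of multipliers of positive measure then accounts for part of every $\mu^t$ simultaneously. We subtract this part and repeat until nothing is left. \hfill\qed

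\section{How Much Price Dispersion Is Needed?}\label{s:disp}

Consider $N$ consumers on common budgets $\bq^1,\dots,\bq^T$, each obeying GARP. The \textbf{price spread} is $\max_{s,t,k}q^s_k/q^t_k$. Let $d(\mathcal E)$ be the infimum of $\max_i\lambda_i/\min_i\lambda_i$ over scalar multipliers on all goods for which one utility function rationalizes the panel. QT use multipliers proportional to $\epsilon^i$ with $\epsilon$ small, for which this ratio is $\epsilon^{-(N-1)}$.

A weak order $\succsim'$ on $T$ is \emph{coarser} than $\succsim$ if $t\succsim s$ implies $t\succsim's$. Let $w_T$ be the largest number of weak orders on $T$ none of which is coarser than another. The linear orders show that $w_T\geq T!$.

\begin{theorem}\label{t:disp}
{\em (a)} If the price spread is at most $\rho$, then $d(\mathcal E)\leq\rho^{\min(N,w_T)-1}$. If all records are tie-free, then $d(\mathcal E)\leq\rho^{\min(N,T!)-1}$.

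\smallskip\noindent
{\em (b)} Both bounds are sharp. For all $N,T\geq2$ and $1<r<\rho$, there is a panel, with sufficiently many goods and price spread at most $\rho$, for which $d(\mathcal E)\geq r^{\min(N,w_T)-1}$. There is also a tie-free one for which $d(\mathcal E)\geq r^{\min(N,T!)-1}$.
\end{theorem}

Dispersion is therefore driven by disagreement over the ranking of budgets. Consumers who agree on this ranking can be given almost identical prices, however different their bundles are. This contrasts with the count of types in \cite{CP}, where all members of a type must be pooled at unadjusted prices.

No such bound holds for infinite populations. Let $\bq^1=(2,1)/3$ and $\bq^2=(1,2)/3$, and let consumer $n\geq1$ choose $\bx^1=(1-1/n,1+2/n)$ and $\bx^2=(0,3/2)$. Every record is tie-free. Suppose the multipliers stayed in a compact subset of $\RR^2_{++}$. Along a convergent subsequence, we would obtain a utility function that rationalizes the limit record, in which $\bx^1=(1,1)$. That record violates GARP. The unbounded range of $\beta$ in Theorem \ref{t:univ} is thus unavoidable.

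\section{The Limits of the Equivalence}\label{s:limits}

We now examine the restrictions in Theorem \ref{t:equiv}. ``Null'' refers to Lebesgue measure. The first result shows that concavity cannot be added when $R\neq K$.

\begin{proposition}\label{p:conc}
Let $R\neq K$ and $(K-1)T\geq2$, and let $U\in\UU$ be concave. The records on $\bq^1,\dots,\bq^T$ generated by the $R$-scale family of $U$ form a null subset of $\prod_tB(\bq^t)$.
\end{proposition}

In particular, if $K\geq3$ and $R\neq K$, a concave utility function in $\UU$ with scalar heterogeneity cannot produce a density on even one budget. For earlier results on the regularity that concavity imposes on demand, see \cite{Rader} and \cite{HJK}.

Next, neither half of condition (B) can be dropped when incomes vary continuously.

\begin{proposition}\label{p:inc}
{\em (a)} Let $R\neq K$, $T\geq2$ and $(K-1)T\geq3$, and fix the price indices. For every $U\in\UU$, the allocations $(\be^t)_{t\in T}$ whose record is generated by the $R$-scale family of $U$ form a null subset of $\RR_+^{KT}$.

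\smallskip\noindent
{\em (b)} Let $R=K$. With two goods and four observations, there is a panel in which every record obeys SARP, but any given $R$-scale family rationalizes the records of a set of consumers of probability zero.
\end{proposition}

Since tie-free records form an open set, part (a) gives panels that satisfy (i) but not (ii) in Theorem \ref{t:equiv}. We leave open whether continuous incomes can be allowed for $R\neq K$ in the remaining cases, $T=1$ and $K=T=2$.

Lastly, the equivalence survives a continuum of consumers or a continuum of budgets, but not both.

\begin{proposition}\label{p:inf}
Let $Q$ be a compact set of budgets.
\begin{itemize}
\item[{\em (a)}] If $u_1,u_2,\ldots\in\UU$ have demands with $\bx_R\neq0$ on $Q$, then there are $U\in\UU$ and $\beta_n\geq1$ such that $U_R^{\beta_n}$ and $u_n$ have the same demand on $Q$, for every $n$.
\item[{\em (b)}] If $Q$ has nonempty interior, there is a distribution over strictly concave utility functions whose demand distributions on $Q$ are not reproduced by any $V\in\UU$ and any distribution of $\bl\in\RR^K_{++}$. This remains true if only a countable dense subset of $Q$ is observed.
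\end{itemize}
\end{proposition}

\section*{Appendix}

We begin with three lemmas. A function $u$ is \emph{coercive} if $u(\by)\to\infty$ as $|\by|\to\infty$, where $|\cdot|$ is the Euclidean norm.

\begin{lemma}[Extension]\label{l:ext}
Let $A$ be a nonempty compact set of triples $a=(\bq_a,\by_a,\varphi_a)$, where $(\bq_a,\by_a)$ is an observation and $\varphi_a\in\RR$. Suppose that, for all $a,b\in A$,
\begin{equation}\label{O}
\by_b=\by_a\ \Rightarrow\ \varphi_b=\varphi_a,\qquad\quad
\by_b\neq\by_a\text{ and }\varphi_b\geq\varphi_a\ \Rightarrow\ \bq_a\cdot\by_b>1.
\end{equation}
Then some coercive $u\in\UU$ generates every $(\bq_a,\by_a)$. It can be chosen strictly concave if, in addition, there is a continuous $\kappa:A\to\RR_{++}$ with
\begin{equation}\label{C}
\varphi_b-\varphi_a<\kappa_a(\bq_a\cdot\by_b-1)\quad\text{whenever }\by_b\neq\by_a.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} In the general case, let $\sigma(a,b)=\bq_a\cdot\by_b-1$ on the pairs with $\varphi_b\geq\varphi_a$. In the concave case, let $\sigma(a,b)=\bq_a\cdot\by_b-1-(\varphi_b-\varphi_a)/\kappa_a$ on all pairs. For $r>0$, let $\omega(r)$ be the minimum of 1 and the values of $\sigma$ on pairs with $|\by_a-\by_b|\geq r$. It is nondecreasing, and positive by compactness. Let $\Delta=\max|\by_a-\by_b|$, and take $\epsilon>0$ smaller than $1/(1+\Delta)$ and than every coordinate of every $\bq_a$. Put
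\[
h(r)=\epsilon\int_0^r\frac{s\,\omega(s)}{1+s}\,ds,\qquad \ell_a(\by)=\bq_a\cdot\by-1-h(|\by-\by_a|).
\]
The function $h$ is strictly increasing, strictly convex and $\epsilon$-Lipschitz, and $h(r)<\omega(r)$ for $0<r\leq\Delta$. Hence $\ell_a$ is strictly concave, strictly increasing, and coercive uniformly in $a$. It vanishes at $\by_a$ and is negative elsewhere in the budget set of $\bq_a$.

We construct functions $f_a$ with $f_a(\by_a)=\varphi_a$ and $f_a(\by_b)\geq\varphi_b$. In the concave case, $f_a=\varphi_a+\kappa_a\ell_a$ will do, since $h<\omega$.

In the general case, consider the compact set $\Gamma=\{(\ell_a(\by_b),\varphi_b-\varphi_a):a,b\in A\}$. It contains $(0,0)$. For $(r,v)\in\Gamma$, $v\geq0$ implies $r\geq0$, and $v>0$ implies $r>0$. Let $M(r)$ be the maximum of $-1$ and all $v$ with $(r',v)\in\Gamma$ for some $r'\leq r$. Then $M$ is nondecreasing and bounded, $M(r)<0$ for $r<0$, and $M(r)\to M(0)=0$ as $r\downarrow0$. Define
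\[
G(r)=r+\int_1^2M(\tau r)\,d\tau\quad(r\geq0),\qquad
G(r)=\frac{|r|}{1+|r|}\int_{1/2}^1M(\tau r)\,d\tau\quad(r<0).
\]
Then $G$ is continuous, strictly increasing and unbounded above, with $G(0)=0$ and $G\geq M$. So $f_a=\varphi_a+G(\ell_a)$ has the required properties and is strictly quasiconcave.

In both cases, let $u=\min_{a\in A}f_a$. The minimum is attained, so $u$ inherits strict monotonicity and strict concavity or quasiconcavity. It is also continuous and coercive. Finally, $u(\by_a)=\varphi_a$, while $u\leq f_a<\varphi_a$ elsewhere in the budget set of $\bq_a$. \hfill\qed

\medskip
The next lemma also uses a standard smoothing of the minimum. Fix a smooth convex $\theta$ with $\theta(r)=|r|$ for $|r|\geq1$, and let $v\wedge v'=(v+v'-\theta(v-v'))/2$. This lies between $\min(v,v')-\frac12$ and $\min(v,v')$, and equals the minimum when $|v-v'|\geq1$. It is concave, with nonnegative partial derivatives that sum to 1. Hence $f,g\in\SM$ implies $f\wedge g\in\SM$.

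\begin{lemma}[Stacking]\label{l:stack}
Let $u_1,u_2,\ldots$ be coercive utility functions, and let $Y_n$ be compact sets of bundles with $\by_R\neq0$. There are constants $c_n$, scales $\beta_n\geq2$ and a utility function $U$ such that $U_R^{\beta_n}\leq c_n+u_n$, with equality on $Y_n$. If all $u_n$ are concave, strictly concave, in $\UU$, or in $\SM$, then $U$ can be chosen likewise.
\end{lemma}

Consequently, $U_R^{\beta_n}$ rationalizes (generates) every observation with bundle in $Y_n$ that $u_n$ rationalizes (generates).

\medskip\noindent\textbf{Proof.} Normalize $u_n(0)=0$ and write $f_n(\by)=c_n+u_n(D_{\beta_n}^{-1}\by)$. Take $c_1=0$, $\beta_1=2$ and $U_1=f_1$. Let $U_n=\min(U_{n-1},f_n)$, or $U_n=U_{n-1}\wedge f_n$ for the class $\SM$, with the constants chosen as follows. First choose $c_n$ with $c_n\geq U_{n-1}+1$ on $[0,n]^K\cup\bigcup_{j<n}D_{\beta_j}Y_j$. Then $U_n=U_{n-1}$ on this set. Next choose $\beta_n\geq2$ with $U_{n-1}(D_{\beta_n}\by)\geq c_n+u_n(\by)+1$ for all $\by\in Y_n$. This is possible because $U_{n-1}$ is coercive and $|\by_R|$ is bounded away from zero on $Y_n$. Then $U_n=f_n$ on $D_{\beta_n}Y_n$. The sequence $U_n$ is nonincreasing and eventually constant on every cube, and its limit $U$ has the stated properties. \hfill\qed

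\begin{lemma}[Coding]\label{l:code}
Let $X_1,\dots,X_n$ be nonempty compact metric spaces and let $\epsilon>0$. There are closed sets $C_c\subseteq\RR$ and continuous maps $g_c:C_c\to X_c$ with the following property. For all $(a_c)\in\RR^n$ and $(x_c)\in\prod_cX_c$, there is $b\in[0,\epsilon]$ such that $a_c+b\in C_c$ and $g_c(a_c+b)=x_c$ for every $c$.
\end{lemma}

\noindent\textbf{Proof.} Every nonempty compact metric space is a continuous image of $\{0,1\}^{\mathbb N}$ (\cite{Kechris}, Theorem 4.18), so we may assume $X_c=\{0,1\}^{\mathbb N}$. For $j\geq1$, let $\theta_j=\epsilon8^{-j}$ and
\[
P_j^0=\bigcup_{k\in\mathbb Z}\theta_j\big[k,k+\tfrac14\big],\qquad
P_j^1=\bigcup_{k\in\mathbb Z}\theta_j\big[k+\tfrac12,k+\tfrac34\big].
\]
These are disjoint closed sets. Let $C_c$ be the intersection of the sets $P_j^0\cup P_j^1$ over $j\equiv c\pmod n$. Let $g_c(r)$ list, for these $j$, the digit $d$ with $r\in P_j^d$. This map is continuous.

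The requirement on $b$ is that, for each $j$, it lie in a prescribed translate of $P^0_j$ or $P_j^1$. Any closed interval of length $2\theta_j$ contains a closed interval of length $\theta_j/4=2\theta_{j+1}$ inside that translate. Starting from $[0,2\theta_1]$, we obtain nested intervals, and their common point is $b$. \hfill\qed

\head{Proof of Theorem \ref{t:univ}.} We use the following Afriat numbers. Given $\delta>0$, let $H=3+2/\delta$ and $\kappa_c=H^{-c}/\delta$. Let $\varphi\in[-H^{-c},-H^{-c}/2]$ and $\varphi'\in[-H^{-c'},-H^{-c'}/2]$. Then
\begin{equation}\label{numbers}
\varphi'-\varphi<\kappa_c(z-1)\qquad\text{if $c'>c$ and $z>1+\delta$, or if $c'<c$ and $z\geq0$.}
\end{equation}
Indeed, in the first case $\varphi'-\varphi<H^{-c}=\kappa_c\delta$. In the second, $\varphi'-\varphi\leq H^{-c}(1-H/2)<-\kappa_c$.

A \emph{pattern} consists of a number $T$, an ordered partition $T_1,\dots,T_n$ of $T$, and budgets $\hat\bq^t\in Q$. There are countably many patterns.

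\smallskip\noindent\emph{Part (a).} Write $S_r=D_{\exp(r)}$ and $r*(\bq,\bx)=(S_{-r}\bq,S_r\bx)$. This is an action of $\RR$ on observations, and $u$ generates $r*o$ if and only if $u_R^{\exp(r)}$ generates $o$.

Fix a pattern, and let $F_c$ be the set of $\bx\in\bigcap_{t\in T_c}B(\hat\bq^t)$ with $\bx_R\neq0$. A point $(a_c,\bx_c)_c$ of $\prod_c(\RR\times F_c)$ defines the record $o^t=a_c*(\hat\bq^t,\bx_c)$, $t\in T_c$. Let $\Omega$ be the set of points whose record satisfies (\ref{order}). Every admissible record obeying SARP comes from a point of $\Omega$, for some pattern.

\smallskip\noindent\emph{Claim.} Each point of $\Omega$ has a neighborhood, a coercive $u\in\UU$ (strictly concave if $R=K$) and a compact $Y\subset\{\by_R\neq0\}$ with this property: for each record from the neighborhood there is $b\geq0$ such that $u$ generates all the observations $b*o^t$, and their bundles lie in $Y$.

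\smallskip
The Claim suffices. By the Lindel\"of property, countably many such neighborhoods cover $\Omega$ for all patterns. Apply Lemma \ref{l:stack} to the corresponding pairs $(u_j,Y_j)$. A record from the $j$th neighborhood is then generated by $U_R^\beta$ with $\beta=\beta_j\exp(b)$.

To prove the Claim, fix $(\bar a_c,\bar\bx_c)_c\in\Omega$. By (\ref{order}) and continuity, there are $\delta>0$, $\epsilon\in(0,\delta/6]$ and compact neighborhoods $X_c$ of $\bar\bx_c$ in $F_c$ such that, with $J_c=[\bar a_c-\epsilon,\bar a_c+2\epsilon]$,
\begin{equation}\label{margin}
S_{-r}\hat\bq^t\cdot S_{r'}\bx>1+\delta\quad\text{for }c<c',\ t\in T_c,\ r\in J_c,\ r'\in J_{c'},\ \bx\in X_{c'}.
\end{equation}
Take $C_c$ and $g_c$ from Lemma \ref{l:code}. For each $c$, $t\in T_c$ and $r\in C_c\cap J_c$, form the triple
\[
\bq=S_{-r}\hat\bq^t,\qquad \by=S_rg_c(r),\qquad \varphi=H^{-c}\Big(\frac{r-\min J_c}{\delta}-1\Big).
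\]
These triples form a compact set $A$. Let $Y$ be the set of their bundles. We have $\varphi\in[-H^{-c},-H^{-c}/2]$, so $\varphi$ is strictly increasing in the lexicographic order on $(c,r)$. The bundle depends only on $(c,r)$.

Consider a second triple, with parameters $(c',r')$ lexicographically above $(c,r)$. If $c'>c$, then $\bq\cdot\by'>1$ by (\ref{margin}). If $c'=c$, then
\begin{equation}\label{same}
\bq\cdot\by'=1+\big(\exp(r'-r)-1\big)\,\hat\bq_R^t\cdot g_c(r')_R>1.
\end{equation}
In particular $\by'\neq\by$, and (\ref{O}) follows.

If $R=K$, then (\ref{C}) holds with $\kappa=\kappa_c$. For different classes this is (\ref{numbers}) together with (\ref{margin}). For the same class and any $r'\neq r$, the identity in (\ref{same}) reads $\bq\cdot\by'=\exp(r'-r)$, and $\varphi'-\varphi=\kappa_c(r'-r)<\kappa_c(\exp(r'-r)-1)$.

Let $u$ be given by Lemma \ref{l:ext}. If $|a_c-\bar a_c|\leq\epsilon$ and $\bx_c\in X_c$ for all $c$, Lemma \ref{l:code} gives $b\in[0,\epsilon]$ with $a_c+b\in C_c\cap J_c$ and $g_c(a_c+b)=\bx_c$. Each $b*o^t$ then appears in $A$. This proves the Claim.

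\smallskip\noindent\emph{Part (b).} For each pattern and each $\delta\in\{1,\frac12,\frac13,\dots\}$, put $\varphi_c=-H^{-c}$ and
\[
u(\by)=\min_{c,\ t\in T_c}\big[\varphi_c+\kappa_c(\hat\bq^t\cdot\by-1)\big],\qquad
Y=\Big\{\by\in\bigcup_tB(\hat\bq^t):|\by_R|\geq\delta\Big\}.
\]
Take a record as in the statement, with its own pattern. For small $\delta$, its bundles lie in $Y$ and the left side of (\ref{order}) exceeds $1+\delta$. By (\ref{numbers}), and by GARP within classes, $u(\bx^s)=\varphi_c$ for $s\in T_c$. Also $u\leq\varphi_c$ on the budget set of $s$, so $u$ rationalizes the record. Apply Lemma \ref{l:stack} to these countably many pairs $(u,Y)$. \hfill\qed

\head{Proof of Theorem \ref{t:equiv} and Corollary \ref{c:rum}.} Clearly (ii) implies (i). So does (iii), using $V_R^{1/\lambda_i}$.

Assume (i), and let $Q=\{\bp^t/m:t\in T,\ m\in M\cup\{1\}\}$. Every record obeys SARP. Under (A) it is admissible with $\gamma=1$. Under (B) it is tie-free, and hence admissible with $\gamma=m^{i,t}$. Take $U$ from Theorem \ref{t:univ}(a). By continuity, the set of pairs (record, $\beta$) such that $\beta\geq1$ and $U_R^\beta$ rationalizes the record is closed. The least such $\beta$ is therefore a lower semicontinuous function of the record. For functions in $\UU$, rationalizing and generating coincide, so (ii) holds.

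Given (ii), put $\bar\lambda=W(1/\beta)$, $\lambda_i=1/(\bar\lambda\beta_i)$ and $V=U_R^{1/\bar\lambda}$. Then $W(\lambda)=1$ and $V_R^{1/\lambda_i}=U_R^{\beta_i}$, which is (iii). The last sentence of the theorem follows in the same way from Theorem \ref{t:univ}(b).

For the corollary, take a panel that RUM-rationalizes $\mathcal D$ and discard the consumers with some $\bx_R^t=0$, who have probability zero. Apply (iii) with $W$ the mean. \hfill\qed

\head{Proof of Theorem \ref{t:smooth}.} For $u\in\SM$, let $\Phi^t_u(\bl)$ be the demand of $u(\cdot/\bl)$ at $\bq^t$. It is smooth on the open set where it is interior. If fewer than $K-1$ multipliers vary, its interior values form a null subset of $B(\bq^t)$, and so does the boundary. This proves (b).

For (a), let $R=\{1,\dots,K-1\}$, fix $\lambda_K=1$, and regard $\bl$ as a point of $\RR^{K-1}_{++}$. We may assume that the budgets are distinct, since equal budgets carry equal distributions in both models.

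\smallskip\noindent\emph{Step 1. For each tie-free record with strictly positive bundles, there is a coercive $u\in\SM$ such that, for all $t$, $\Phi_u^t(\mathbf 1)=\bx^t$ and $\Phi^t_u$ is a local diffeomorphism into $B(\bq^t)$ at $\mathbf 1$.}

By (\ref{numbers}), there are numbers $\varphi_t$ and $\kappa_t>0$ with $\varphi_s<\varphi_t+\kappa_t(\bq^t\cdot\bx^s-1)$ for $s\neq t$. Let
\[
f_t(\by)=\varphi_t+\kappa_t\Big(\bq^t\cdot\by-1-\epsilon\big(\sqrt{1+|\by-\bx^t|^2}-1\big)\Big).
\]
For small $\epsilon>0$, these functions are coercive and in $\SM$, $f_t(\bx^s)>f_s(\bx^s)$ for $s\neq t$, and $\epsilon x^t_k<q_k^t$ for all $t,k$. Multiply all $f_t$ by a large constant, so that the gaps $f_t(\bx^s)-f_s(\bx^s)$ exceed $T+1$. Then $u=(\cdots(f_1\wedge f_2)\cdots)\wedge f_T$ equals $f_t$ near $\bx^t$. The first-order condition gives $\Phi_u^t(\mathbf 1)=\bx^t$.

Drop the index $t$. Near $\bl=\mathbf 1$, the bundle $\by=\Phi_u(\bl)/\bl$ satisfies
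\[
\bq-\epsilon\,\frac{\by-\bx}{\sqrt{1+|\by-\bx|^2}}=\nu\,\bl\circ\bq
\]
for a Lagrange multiplier $\nu$, which equals 1 at $\bl=\mathbf 1$. Differentiating there gives $-\epsilon\dot\by=\dot\nu\bq+\dot{\bl}\circ\bq$ and $\dot\Phi_u=\dot\by+\dot{\bl}\circ\bx$. If $\dot\Phi_u=0$, then $\dot{\bl}\circ(\epsilon\bx-\bq)=\dot\nu\bq$. The $K$th coordinate gives $\dot\nu=0$, and the others give $\dot{\bl}=0$. So the derivative is nonsingular.

\smallskip\noindent\emph{Step 2. Construction of $U$.} A \emph{chart} is a pair $(u,\Lambda)$, where $u\in\SM$ is coercive and $\Lambda$ is a closed ball with center $\mathbf 1$ and radius $1/j$, $j\geq2$, on which each $\Phi_u^t$ is interior and injective, with nonsingular derivative. The space $C^1(\Lambda)$ is separable. Hence there is a list of charts $(u_n,\Lambda_n)$ whose maps $(\Phi^t_{u_n})_t$ are, for each ball, $C^1$-dense among those of all charts on that ball. Apply Lemma \ref{l:stack} with $Y_n=\{\Phi^t_{u_n}(\bl)/\bl:\bl\in\Lambda_n,\ t\in T\}$. We obtain $U\in\SM$ with
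\begin{equation}\label{charts}
\Phi_U^t(\bl/\beta_n)=\Phi^t_{u_n}(\bl)\quad\text{and}\quad\bl/\beta_n\in(0,1]^{K-1}\qquad\text{for }\bl\in\Lambda_n.
\end{equation}

\smallskip\noindent\emph{Step 3. Splitting the data.} Following \cite{KS}, divide the interior of $B(\bq^t)$ into open \emph{patches}, on which each $\bq^s\cdot\bx-1$, $s\neq t$, has a constant nonzero sign. In a panel that RUM-rationalizes $\mathcal D$, almost every record lies in one of the finitely many products of patches. Such a record is tie-free, since SARP would put tied bundles on two budget planes. Every record in the same product has the same arrows, so it is tie-free too.

It is thus enough to treat absolutely continuous measures $\nu^t$ of equal mass on the factors of one tie-free product. We must find a measure $\eta$ on $(0,1]^{K-1}$ whose image under $\Phi_U^t$ is $\nu^t$ for every $t$.

\smallskip\noindent\emph{Step 4. If the common mass is positive, some nonzero $\eta$ has image at most $\nu^t$ for every $t$.}

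Choose Borel sets $E_t$ of positive measure on which the density of $\nu^t$ is bounded away from zero. Choose a Lebesgue density point $\bx^t$ of $E_t$ in its patch, and take $u$ from Step 1. Then $\mathbf 1$ is a density point of every $(\Phi_u^t)^{-1}(E_t)$. For a small ball $\Lambda$, the pair $(u,\Lambda)$ is a chart and $\Lambda\cap\bigcap_t(\Phi_u^t)^{-1}(E_t)$ has positive measure.

Take listed charts on $\Lambda$ whose maps $\Phi_n^t$ converge to $\Phi_u^t$ in $C^1$. These maps are injective, with Jacobians uniformly bounded away from zero. So the images of Lebesgue measure under them have uniformly bounded densities. Approximating $1_{E_t}$ in $L^1$ by continuous functions, we get $1_{E_t}\circ\Phi_n^t\to1_{E_t}\circ\Phi_u^t$ in $L^1(\Lambda)$. Hence $\Lambda\cap\bigcap_t(\Phi_n^t)^{-1}(E_t)$ has positive measure for some $n$. A small multiple of Lebesgue measure on this set, transported by (\ref{charts}), is the required $\eta$.

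\smallskip\noindent\emph{Step 5. Exhaustion.} Choose $\eta_1,\eta_2,\ldots$ in turn. The images of $\eta_j$ must be dominated by what remains of the $\nu^t$, and its mass must be at least half the supremum possible. Let $\eta=\sum_j\eta_j$. The final remainders are absolutely continuous and have equal mass. If this mass were positive, Step 4 would give a measure, of some mass $m>0$, that was available at every stage. Each $\eta_j$ would then have mass at least $m/2$, which is impossible. So the remainders vanish.

Summing over products of patches gives a probability distribution of bounded multipliers that reproduces $\mathcal D$ with $U$. Let $\bar{\bl}$ be its mean, and replace $\bl$ by $\bl/\bar{\bl}$ and $U$ by $U(\cdot/\bar{\bl})$. \hfill\qed

\head{Proof of Theorem \ref{t:disp}.} Put $\beta_i=1/\lambda_i$. By Afriat's Theorem, a common utility function exists if and only if the pooled observations $(\bq^t/\beta_i,\beta_i\bx^{i,t})$ obey GARP. There is an arrow from $(i,t)$ to $(j,s)$ exactly when $\beta_j\,\bq^t\cdot\bx^{j,s}\leq\beta_i$.

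\smallskip\noindent\emph{Part (a).} The numbering (\ref{order}) gives consumer $j$ a weak order $\succsim_j$ on $T$, which is linear if her record is tie-free. Here $\bq^t\cdot\bx^{j,s}\leq1$ implies $t\succsim_js$, and $\bq^t\cdot\bx^{j,s}<1$ implies $t\succ_js$. By the theorem of \cite{Dilworth}, a finite partially ordered set whose largest antichain has size $w$ is a union of $w$ chains. So the consumers can be split into $g\leq\min(N,w_T)$ groups, in each of which the orders form a chain under coarsening. In the tie-free case we group equal orders, so that $g\leq\min(N,T!)$.

Take $\epsilon>0$ such that no $\bq^t\cdot\bx^{j,s}$ lies in $(1,1+\epsilon]$. Within a group, choose distinct scales whose ratios are below $1+\epsilon$, giving strictly coarser orders higher scales. Separate consecutive groups by a factor $\rho(1+\epsilon)$. Since $\bq^t\cdot\bx^{j,s}\geq1/\rho$, no arrow leads from a lower group to a higher one. Every cycle therefore lies in one group.

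Within a group, an arrow from $(i,t)$ to $(j,s)$ implies $t\succsim_js$, and it implies $t\succ_js$ if $\beta_i<\beta_j$. Given a cycle, let $j$ be its consumer with the highest scale. Her order is the coarsest in the cycle, so it weakly decreases along every arrow and hence is indifferent among all the indices that occur. No arrow of the cycle can then lead from another consumer to $j$. So the cycle involves $j$ alone, and it does not violate GARP. The dispersion is at most $\rho^{g-1}(1+\epsilon)^{2g-1}$. Let $\epsilon\to0$.

\smallskip\noindent\emph{Part (b).} Take $n=\min(N,w_T)$ pairwise incomparable weak orders $\succsim_i$, or $n=\min(N,T!)$ distinct linear orders. Any further consumers copy consumer 1. Introduce a good for each pair $(i,s)$. Its normalized price at $t$ is $1$, $r$ or $\rho$, according as $t\succ_is$, $t\sim_is$ or $s\succ_it$. At observation $s$, consumer $i$ buys only good $(i,s)$. Then $\bq^t\cdot\bx^{i,s}$ equals $1/r$, $1$ or $\rho/r$ in the three cases. Each record obeys GARP, and it is tie-free if the order is linear.

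Suppose $i\neq j$ and $\beta_i\leq\beta_j$. There are $s,t$ with $s\succsim_it$ and $t\succ_js$. The first relation gives an arrow from $(j,s)$ to $(i,t)$. If $\beta_j<r\beta_i$, the second gives a strict arrow back, violating GARP. So any two of the $n$ scales differ by a factor of at least $r$. \hfill\qed

\head{Proof of Proposition \ref{p:conc}.} Write $\bq=\bq^1$. Let $\bx(\beta)$ be the demand of $U_R^\beta$ at $\bq$, let $v(\beta)$ be its utility, and let $w(\beta)=\bq_R\cdot\bx_R(\beta)$. The share $w$ is a nonconstant affine coordinate on $\prod_tB(\bq^t)$. Let $g(\beta)$ be the value of a second, independent affine coordinate. Both are continuous in $\beta$. The set where $w=0$ is null, so it suffices to show that $(w,g)(J)$ is null in the plane for each compact interval $J$ on which $w>0$.

By concavity, there is $\nu(\beta)>0$ with $U_R^\beta(\bx)\leq v(\beta)+\nu(\beta)(\bq\cdot\bx-1)$ for all $\bx\in\RR^K_+$. Take $\bx=D_{\beta'/\beta}\bx(\beta')$ and put $\chi(\beta)=\nu(\beta)/(\beta w(\beta))$. This gives $v(\beta')-v(\beta)\leq\chi(\beta)w(\beta)w(\beta')(\beta'-\beta)$. Exchanging the two scales, we get
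\[
\chi(\beta')\leq\frac{v(\beta')-v(\beta)}{(\beta'-\beta)\,w(\beta)w(\beta')}\leq\chi(\beta)\qquad\text{for }\beta<\beta'.
\]
In particular, $\chi$ is nonincreasing. Suppose $\beta_1<\beta<\beta_2$ and $w(\beta_1)=w(\beta_2)$. The slope of $v$ over $[\beta_1,\beta_2]$ is an average of its slopes over $[\beta_1,\beta]$ and $[\beta,\beta_2]$. Applying the last display to all three, and using $w\leq1$, we obtain
\begin{equation}\label{zig}
|w(\beta)-w(\beta_1)|\leq|\log w(\beta)-\log w(\beta_1)|\leq\log\chi(\beta_1)-\log\chi(\beta_2).
\end{equation}

Fix $\epsilon>0$. Let $O_\epsilon$ be the union of the open intervals $(\beta_1,\beta_2)\subset J$ with $w(\beta_1)=w(\beta_2)$ on which $g$ oscillates by at most $\epsilon$. A compact subset of $O_\epsilon$ has a minimal finite cover by such intervals, and this cover splits into two families of disjoint intervals. By (\ref{zig}), its image has area at most $4\epsilon\log(\chi(\min J)/\chi(\max J))$. The same bound follows for the image of $O_\epsilon$.

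If $\beta$ is not isolated in its level set of $w$, then it is an endpoint of one of these intervals. It therefore lies in $O_\epsilon$ or is one of the countably many endpoints of the components of $O_\epsilon$. Since $\epsilon$ is arbitrary, the image of all such $\beta$ lies in a null Borel set. The rest of the compact set $(w,g)(J)$ has countably many points above each value of $w$, so it is null by Fubini's Theorem. \hfill\qed

\head{Proof of Proposition \ref{p:inc}.} \emph{Part (a).} It suffices to consider multipliers in a compact interval $\Lambda$ and incomes in a compact interval $M$, both in $\RR_{++}$. Below, $C$ denotes constants that do not depend on $\epsilon\in(0,1)$.

Fix $t$. At prices $(\lambda\bp^t_R,\bp^t_{-R})$, let $v(\lambda,m)$ be the indirect utility of $U$, let $c(\lambda,u)$ be its expenditure function, and let $\lambda X(\lambda,m)$ be spending on $R$. Restrict $u$ to the interval $v(\Lambda\times M)$. There, $c$ is continuous, nondecreasing in $u$ and uniformly Lipschitz in $\lambda$. Put
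\[
\gamma(z,u)=\max_{\lambda\in\Lambda}\,[c(\lambda,u)-\lambda z],\qquad
L_j(u)=\frac{\gamma(j\epsilon,u)-\gamma((j+1)\epsilon,u)}{\epsilon},
\]
for integers $0\leq j\leq\max X/\epsilon$. The function $\gamma$ is convex in $z$ with slopes in $-\Lambda$, and it is continuous and nondecreasing in $u$. Hence $L_j$ is continuous, takes values in $\Lambda$, and has total variation at most $C/\epsilon$.

Let $H_j(u)=c(L_j(u),u)$. For $u<u'$ we have $H_j(u')-H_j(u)\geq-C|L_j(u')-L_j(u)|$. As $H_j$ is bounded, its total variation is also at most $C/\epsilon$. The indicatrix theorem of \cite{Banach} says that the total variation of a continuous function $H$ on an interval equals $\int\#H^{-1}(m)\,dm$. Therefore $n_t(m)=\sum_j\#H_j^{-1}(m)$ satisfies $\int n_t(m)\,dm\leq C\epsilon^{-2}$.

Let $u=v(\lambda,m)$. The demanded bundle reaches utility $u$, so $c(\lambda',u)\leq c(\lambda,u)+(\lambda'-\lambda)X(\lambda,m)$ for all $\lambda'$. Hence $-\lambda$ is a subgradient of $\gamma(\cdot,u)$ at $X(\lambda,m)$. By convexity,
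\[
X(\lambda,m)\leq j\epsilon\ \Rightarrow\ \lambda\geq L_j(u),\qquad X(\lambda,m)\geq(j+1)\epsilon\ \Rightarrow\ \lambda\leq L_j(u).
\]
Fix $m$. If $X(\cdot,m)$ oscillates by more than $2\epsilon$ on an interval, then that interval contains a solution of $\lambda=L_j(v(\lambda,m))$ for some $j$. At such a solution, $H_j(u)=m$ and $\lambda=L_j(u)$. So there are at most $n_t(m)$ solutions in all.

Now use as linear coordinates the $T$ incomes, spending on $R$ at $t=1$ and $t=2$, and one further independent coordinate $g$. This is possible because $KT\geq T+3$. Fix the incomes. Cut $\Lambda$ at the solutions for $t=1,2$ and at the multiples of $\epsilon$. This yields at most $n_1(m^1)+n_2(m^2)+C/\epsilon$ intervals. On each, the two spending coordinates vary by at most $C\epsilon$. The coordinate $g$ varies by at most $\omega(\epsilon)$, where $\omega(\epsilon)\to0$ by uniform continuity. Integrating over incomes, the generated set has measure at most $C\omega(\epsilon)$ in these $T+3$ coordinates. It is therefore null.

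\smallskip\noindent\emph{Part (b).} Let $\bp^1=\bp^3=(1,2)$ and $\bp^2=\bp^4=(2,1)$. Let $\bx^1=\bx^2$ be uniform on $[1,2]^2$ and, independently, let $\bx^3=\bx^4$ be uniform on $[3,4]^2$. Every record obeys SARP, and $(\log m^t)_t$ has a density on $\RR^4$.

Let $v_t(m)$ be the indirect utility of $U$ at $\bp^t$. The set $\Gamma=\{(r,r'):v_1(\exp r)=v_2(\exp r')\}$ is the graph of an increasing function, so it is a Lipschitz curve when parametrized by $r+r'$. If $U_K^\beta$ rationalizes a record, then $(\log\beta m^1,\log\beta m^2)$ and $(\log\beta m^3,\log\beta m^4)$ both lie on $\Gamma$. Thus $(\log m^t)_t$ lies in a Lipschitz image of a subset of $\RR^3$, which is null in $\RR^4$. \hfill\qed

\head{Proof of Proposition \ref{p:inf}.} \emph{Part (a).} Let $\bx_n$ be the demand function of $u_n$. The triples $(\bq,\bx_n(\bq),u_n(\bx_n(\bq)))$, $\bq\in Q$, form a compact set satisfying (\ref{O}). By Lemma \ref{l:ext} we may assume that $u_n$ is coercive. Apply Lemma \ref{l:stack} with $Y_n=\bx_n(Q)$.

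\smallskip\noindent\emph{Part (b).} Let $\alpha$ have an atomless distribution on a Cantor set $Z\subset[\frac13,\frac23]$, and let
\[
u_\alpha(\bx)=\alpha f(x_1)+\frac{1-\alpha}{K-1}\sum_{k\geq2}f(x_k).
\]
Here $f$ is strictly increasing, strictly concave and $C^1$ on $\RR_+$, and equals $\log$ on $[\delta,\infty)$. For small $\delta$, demand on $Q$ is Cobb--Douglas, so the share of good 1 is $\alpha$ at every budget in $Q$.

Suppose $V\in\UU$ and a distribution of $\bl$ reproduce these demand distributions on a countable dense set $Q_0\subseteq Q$. Let $w(\bq)$ be the share of good 1 under $V$, and let $O\subset Q$ be an open box. For almost every $\bl$, we have $w(\bl\circ\bq)\in Z$ for all $\bq\in Q_0$, and hence, by continuity, for all $\bq\in O$. Since $Z$ is totally disconnected, $w$ is constant on the open set $\bl\circ O$. This set contains a rational point, so the constant belongs to the countable set $w(\mathbb Q^K_{++})$. The share of good 1 at any $\bq\in O\cap Q_0$ then has a purely atomic distribution, which is a contradiction. \hfill\qed

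\end{document}
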